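\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Illuminating cap bodies with fewer directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cap body is a convex body obtained by attaching finitely many spikes to a Euclidean ball. We show that every four-dimensional cap body can be illuminated by $9$ directions, while $8$ are sometimes necessary. We also lower the known bound in each dimension $5\le n\le 15$, for instance from $1127$ to $344$ when $n=15$.

For centrally symmetric cap bodies in dimensions $4$ and $5$ we find the exact values, $8$ and $10$. The proofs combine random cross-polytopes with a Delsarte-type inequality for packings of spherical caps of different radii.
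\end{abstract}

\maketitle

\section{Introduction}

In 1957 Hadwiger~\cite{H} asked how many translates of the interior of an $n$-dimensional convex body $K$ may be needed to cover $K$. Boltyanski~\cite{B} restated the question in terms of light. A unit vector $v$ illuminates a boundary point $x$ of $K$ if $x+sv$ is an interior point of $K$ for some $s>0$. The least number $I(K)$ of directions that illuminate the whole boundary equals the number of translates needed. For a class $\cK$ of convex bodies, $I(\cK)$ denotes the maximum of $I(K)$ over $K\in\cK$.

Hadwiger's conjecture asserts that $I(K)\le 2^n$, with equality for parallelotopes only; see the survey~\cite{BK}. Recently a proof for $n=3$ was announced in~\cite{AHZ}, and the general bound $O(2^nn\log n)$ was obtained in~\cite{G}.

This paper is concerned with cap bodies, that is, convex sets which are finite unions of convex hulls of a fixed ball and an exterior point. We write $\cK^n_c$ for the class of $n$-dimensional cap bodies, and $\cK^n_{c,s}$ for those symmetric about the centre of the ball. The cap body built on the vertices of a cross-polytope shows that $I(\cK^n_c)\ge I(\cK^n_{c,s})\ge 2n$.

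Nasz\'odi~\cite{Na} discovered that such bodies can have exponentially large illumination numbers. Ivanov and Strachan~\cite{IS} proved that $I(\cK^3_{c,s})=6$, and that $8$ directions suffice for unconditional cap bodies in $\R^4$. Bezdek, Ivanov and Strachan~\cite{BIS} obtained $I(\cK^n_{c,s})\le(\sqrt2+o(1))^n$, and conjectured that $2n$ directions suffice for unconditional cap bodies when $n\ge5$. Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} showed that $(2/\sqrt3-o(1))^n\le I(\cK^n_c)<1.19851^n$ for large $n$. Arman, Kaire and Prymak proved $I(\cK^3_c)=6$ in~\cite{AKP3}, and confirmed Hadwiger's conjecture for all cap bodies in~\cite{AKP}. Their bounds for $n=4,\dots,8$ are $11$, $17$, $27$, $44$, $66$. They use randomly rotated simplices and cross-polytopes, and estimate the expected number of unlit vertices by a computer-assisted linear program whose main constraint is the total area of the bases of the spikes.

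We keep the random rotations of~\cite{AKP3,AKP} and add three ingredients. The area constraint is replaced by a family of much stronger packing inequalities (Lemma~\ref{lem:packing}). Unlit vertices are treated in pairs. In dimension four, the random directions are adapted to the largest spike. This gives the following.

\begin{theorem}\label{thm:small}
$8\le I(\cK^4_c)\le 9$. Moreover, $I(\cK^5_c)\le14$, $I(\cK^6_c)\le20$, $I(\cK^7_c)\le30$, $I(\cK^8_c)\le44$, and for $9\le n\le15$ the bounds in Table~\ref{tbl} hold.
\end{theorem}

Under central symmetry the method is sharp in two new dimensions.

\begin{theorem}\label{thm:sym}
$I(\cK^4_{c,s})=8$ and $I(\cK^5_{c,s})=10$.
\end{theorem}

In particular, the theorem of~\cite{IS} on unconditional bodies holds for all symmetric ones, and the conjecture of~\cite{BIS} is true for $n=5$. For the remaining dimensions we record an explicit bound, in which the base $\sqrt2$ of~\cite[Th.~2]{AKP} is replaced by $\sqrt{3/2}$.

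\begin{theorem}\label{thm:explicit}
For all $n\ge4$,
\[
I(\cK^n_c)\le 2n+\sqrt{2\pi n}\,\bigl(\tfrac32\bigr)^{(n-1)/2}\bigl(n+1+\tfrac n2\ln n\bigr).
\]
\end{theorem}

This last bound is an effective form of the argument of~\cite{ABPR}, and is asymptotically weaker than the result there. We do not decide whether $I(\cK^4_c)$ is $8$ or $9$.

No optimization software is needed for the proofs. Every numerical constant is the value of an explicit elementary expression or one-dimensional integral, rounded in the safe direction.

Section~\ref{sec:prel} contains the preliminaries. Theorem~\ref{thm:small} is proved in Sections~\ref{sec:four} and~\ref{sec:small}, and Theorems~\ref{thm:sym} and~\ref{thm:explicit} in Sections~\ref{sec:sym} and~\ref{sec:large}.

\section{Preliminaries}\label{sec:prel}

\subsection{Cap bodies and illumination.}
Let $\theta(\cdot,\cdot)$ be the geodesic distance on the unit sphere $\Sp^{n-1}$, and let $a_+:=\max\{a,0\}$. Throughout, $n\ge3$ and $K$ is a cap body of the unit ball with vertices $x_i$. The \emph{cap} of $x_i$ is the open spherical cap with centre $u_i:=x_i/\|x_i\|$ and radius $\varphi_i:=\arccos(1/\|x_i\|)<\pi/2$. Convexity of $K$ is equivalent to disjointness of the caps, that is, to
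\begin{equation}\label{eqn:disjoint}
\theta(u_i,u_j)\ge\varphi_i+\varphi_j\qquad(i\ne j).
\end{equation}
We assume $\varphi_1\ge\varphi_2\ge\cdots$, and measure the size of a cap by
\[
t_i:=\sin^{-2}\varphi_i>1 .
\]
Thus large caps have small $t_i$, and $\varphi_i=\pi/4$ corresponds to $t_i=2$.

Say that a unit vector $v$ \emph{serves} the $i$-th cap if $\ip v{u_i}>\sin\varphi_i$. This holds exactly when $-v$ illuminates $x_i$, and it implies that the cap lies in the open hemisphere centred at $v$. We use the following criterion from~\cite{BIS,ABPR}.

\begin{proposition}\label{prop:crit}
If $V\subset\Sp^{n-1}$ positively spans $\R^n$ and every cap is served by a vector of $V$, then $I(K)\le|V|$.
\end{proposition}

Two caps can be served by one vector if and only if $\theta(u_i,u_j)<\pi-\varphi_i-\varphi_j$. For the $2n$ caps of radius $\pi/4$ centred at the vertices of a cross-polytope this never happens, which gives the lower bounds in Theorems~\ref{thm:small} and~\ref{thm:sym}.

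Recall Rankin's bounds~\cite{Ra}: in $\R^n$ there are at most $n+1$ vectors with pairwise negative inner products, and at most $2n$ unit vectors with pairwise non-positive inner products.

\begin{lemma}\label{lem:pair}
Two caps with $\ip{u_i}{u_j}>0$ can be served by one vector. Any $m$ caps can be served by $n+\lfloor m/2\rfloor$ vectors.
\end{lemma}
\begin{proof}
If $\theta(u_i,u_j)<\pi/2$, then $\theta(u_i,u_j)+\varphi_i+\varphi_j<\pi$ by~\eqref{eqn:disjoint}. For the second claim, remove such pairs as long as possible. At most $2n$ caps remain, and we serve them individually.
\end{proof}

\subsection{Caps missed by a random cross-polytope.}
Put $\nu:=(n-1)/2$ and $c_n:=\Gamma(\frac n2)/(\sqrt\pi\,\Gamma(\nu))$. Let $\xi$ be uniform on $\Sp^{n-1}$. The variable $\xi_1^{-2}$ has density
\[
g_n(t):=c_n(1-1/t)^{\nu-1}t^{-3/2}\quad(t>1),\qquad\text{and}\qquad\frac{g_n'(t)}{g_n(t)}=\frac{n-3t}{2t(t-1)} .
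\]
Let $p_n(t):=\int_1^tg_n$. With $w=1-1/t$, Jensen's inequality gives
\begin{equation}\label{eqn:jensen}
p_n(t)=c_n\int_0^w\frac{y^{\nu-1}\,dy}{\sqrt{1-y}}\ge\frac{c_nw^\nu}{\nu\sqrt{1-\nu w/(\nu+1)}} .
\end{equation}
In particular, a cap of radius $\varphi$ has normalized measure at least $\frac{c_n}{2\nu}\sin^{2\nu}\varphi$. Hence
\begin{equation}\label{eqn:area}
\sum_it_i^{-\nu}\le\frac{2\nu}{c_n}\le\sqrt{2\pi n},
\end{equation}
where the second inequality is standard (see, e.g.,~\cite{BW}).

A cap with parameter $t$ is served by no vertex of a randomly rotated regular cross-polytope with probability
\[
q_n(t):=\mathbb P\bigl(\max_j\xi_j^2\le1/t\bigr).
\]
Here $q_n(t)=1$ for $t\le1$ and $q_n(t)=0$ for $t\ge n$. A cap with $t>n$ is served by every rotation.

\begin{lemma}\label{lem:q}
For $t>1$ we have $-q_n'(t)=ng_n(t)q_{n-1}(t-1)$, and $q_n$ is convex on $[n/3,\infty)$. Furthermore, $-q_n'\ge ng_nq_n$ and
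\begin{align}
q_n(t)&\le1-np_n(t)+n(n-1)\int_2^tg_n(s)p_{n-1}(s-1)\,ds&&(t\ge2),\label{eqn:bonf}\\
q_n(t)&\le ng_n(t)\int_{t-1}^{n-1}q_{n-1}(s)\,ds&&(n/3\le t\le n),\label{eqn:rec}\\
q_n(t)&\le(1-p_n(t))^n.\label{eqn:prod}
\end{align}
\end{lemma}
\begin{proof}
Given $\xi_1$, the other coordinates form a uniform point of $\sqrt{1-\xi_1^2}\,\Sp^{n-2}$. So given $\xi_1^2=1/t$, the first coordinate is the largest in absolute value with probability $q_{n-1}(t-1)$. This is the formula for $q_n'$.

Since $g_n$ decreases on $[n/3,\infty)$, convexity and~\eqref{eqn:rec} follow. Inserting the union bound $q_{n-1}\ge1-(n-1)p_{n-1}$ gives~\eqref{eqn:bonf}. Finally, the same conditioning shows that $q_n(t)\le(1-p_n(t))q_{n-1}(t-1)$. Hence $-q_n'\ge ng_nq_n/(1-p_n)$, and integration gives~\eqref{eqn:prod}.
\end{proof}

For $n=4$, inequality~\eqref{eqn:bonf} reads
\begin{equation}\label{eqn:q4}
q_4(t)\le\frac{16}\pi\Bigl(\arccos\frac1{\sqrt t}-\frac{\sqrt{t-1}}t\Bigr)+\frac{24}{\pi t}-5\qquad(t\ge2).
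\end{equation}
For $n=3$ we also use $Q(c):=\mathbb P(\max_j|\xi_j|\le c)$, so that $q_3(t)=Q(t^{-1/2})$. By Lemma~\ref{lem:q}, $Q'(c)=3q_2(c^{-2}-1)$ for $0<c<1$, so $Q$ is convex and non-decreasing on $(-\infty,1]$. It vanishes for $c\le1/\sqrt3$, equals $3c-2$ for $1/\sqrt2\le c\le1$, and in between
\begin{equation}\label{eqn:Q}
Q(c)=\frac6\pi\Bigl(c\arcsin\frac{3c^2-1}{1-c^2}+\arccos\frac{c^2}{1-c^2}-\frac\pi3\Bigr).
\end{equation}

\subsection{A packing bound for caps of different radii.}
Let $G_k$ be the Gegenbauer polynomial of degree $k$ for $\Sp^{n-1}$, normalized by $G_k(1)=1$, and let $\kappa_k$ be its largest zero. For $k=1,\dots,5$, the values of $\kappa_k^2$ are
\[
0,\quad\frac1n,\quad\frac3{n+2},\quad\frac{3+\sqrt{6(n+1)/(n+2)}}{n+4},\quad\frac{5+\sqrt{10(n+1)/(n+4)}}{n+6}.
\]
We define \emph{nodes} $X_k$, $Y$, $Z$ and associated constants by
\begin{gather*}
X_k:=\frac2{1-\kappa_k},\qquad D(X_k):=\frac1k\binom{n+k-3}{k-1}X_k(X_k-1),\\
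Y:=\frac{2n}{n-1},\quad D(Y):=\frac{4n}{n-1},\qquad Z:=\frac{2(n+1)}{n-1},\quad D(Z):=\frac{8n}{n-1}.
\end{gather*}

\begin{lemma}\label{lem:packing}
For every node $X$ we have $\sum_i(X-t_i)_+\le D(X)$.
\end{lemma}

The method is that of Delsarte, Goethals and Seidel~\cite{DGS}, which was extended to several radii by de Laat, de Oliveira Filho and Vallentin~\cite{LOV}. The polynomials for $X_k$ are of the type used by Kabatiansky and Levenshtein~\cite{KL}. The additional observation is~\eqref{eqn:logconc} below, which treats all radii at once and in closed form.

\begin{proof}
Call a polynomial $P=\sum P_jG_j$ positive definite if all $P_j\ge0$. Products of such polynomials are positive definite, and $\sum a_ia_jP(\ip{u_i}{u_j})\ge P_0(\sum a_i)^2$ for all real $a_i$.

Write $X=2/(1-\kappa)$, so that $0\le\kappa<1$. Suppose that $P\ge0$ on $[-1,1]$, that $P_0>0$, and that both $P(x)$ and $(x-\kappa)P(x)$ are positive definite. Discard the caps with $t_i\ge X$. For the others, $m_i:=\sqrt{\kappa-\cos2\varphi_i}$ is positive. On $(\arccos\kappa,\pi)$, the second derivative of $\ln(\kappa-\cos s)$ is $(\kappa\cos s-1)/(\kappa-\cos s)^2<0$. Together with~\eqref{eqn:disjoint}, this concavity gives
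\begin{equation}\label{eqn:logconc}
\ip{u_i}{u_j}\le\cos(\varphi_i+\varphi_j)\le\kappa-m_im_j\qquad(i\ne j).
\end{equation}
Put $a_i:=m_i/(1-\cos2\varphi_i)$ and $S:=\sum a_im_i=\sum(1-t_i/X)$. Then
\[
P_0S^2\le\sum_{i,j}a_ia_j\bigl(\ip{u_i}{u_j}-\kappa+m_im_j\bigr)P(\ip{u_i}{u_j})\le P(1)\sum_ia_i^2(1-\cos2\varphi_i)=P(1)S.
\]
The first inequality uses positive definiteness. The second holds because the terms with $i\ne j$ are non-positive. Therefore $\sum(X-t_i)_+\le XP(1)/P_0$, and it remains to choose $P$.

For $Y$ we have $\kappa=1/n$, and we take $P=1+x$. Then $(x-\kappa)P=(x^2-\frac1n)+(1-\kappa)x$ and $P(1)/P_0=2$.

For $Z$ we have $\kappa=2/(n+1)$, and we take $P=(1+x)^2$. Then $(x-\kappa)P=x^3+(2-\kappa)(x^2-\frac1n)+(1-2\kappa)x$ and $P(1)/P_0=4n/(n+1)$.

For $X_k$ we have $\kappa=\kappa_k$, and we take $P=R^2$ with $R(x):=G_k(x)/(x-\kappa)$. Let $d_j$ be the dimension of the space of spherical harmonics of degree $j$, and let $A:=\binom{n+k-3}{k-1}$. The Christoffel--Darboux formula gives
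\[
AG_{k-1}(\kappa)R(x)=\sum_{j<k}d_jG_j(\kappa)G_j(x).
\]
As $G_j(\kappa)>0$ for $j<k$, the polynomial $R$ is positive definite. Hence so are $P$ and $(x-\kappa)P=G_kR$. By orthogonality and the identity $(1-x^2)G_k'=k(G_{k-1}-xG_k)$,
\[
P_0=\frac{R(\kappa)}{AG_{k-1}(\kappa)}=\frac{G_k'(\kappa)}{AG_{k-1}(\kappa)}=\frac k{A(1-\kappa^2)} .
\]
Since $P(1)=(1-\kappa)^{-2}$, we get $P(1)/P_0=\frac Ak(X_k-1)$.
\end{proof}

For $n=4$, the pairs $(X,D(X))$ for the nodes $X_1,Y,Z,X_2,X_3$ are
\begin{equation}\label{eqn:nodes4}
(2,2),\quad(\tfrac83,\tfrac{16}3),\quad(\tfrac{10}3,\tfrac{32}3),\quad(4,18),\quad(4+2\sqrt2,\,40+28\sqrt2).
\end{equation}

\section{Proof of Theorem~\ref{thm:small} (dimension $n=4$)}\label{sec:four}

First suppose that $t_1\ge2.08$. By~\eqref{eqn:q4}, $q_4(2.08)<0.227$ and $q_4(3)<0.0111$. Since $q_4$ is convex on $[\frac43,\infty)$ and $q_4(4)=0$, we get $q_4(\frac{10}3)<0.008$ and
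\[
q_4(t)\le0.012\,(4-t)_++0.164\,(\tfrac{10}3-t)_+\qquad(t\ge2.08).
\]
By~\eqref{eqn:nodes4}, a random cross-polytope misses on average at most $0.012\cdot18+0.164\cdot\frac{32}3<2$ caps. So some rotation misses at most one cap, and $I(K)\le9$.

From now on $t_1<2.08$. Put $T:=2.08$ if $t_1\ge1.8$, and $T:=1.8$ otherwise. Define acute angles $\alpha\le\varphi_1$ and $\eta$ by
\[
\sin^{-2}\alpha=T,\qquad\sin\eta=1-1/\sqrt2 .
\]
Let $e_1,e_2,e_3$ be a random orthonormal basis of $u_1^\perp$, and consider the octahedron pushed away from $u_1$:
\[
W:=\{-u_1\sin\eta\pm e_j\cos\eta:\ j=1,2,3\}.
\]
If a unit vector $z$ satisfies $\ip zw\le0$ for all $w\in W$, then $\theta(z,u_1)\le\arctan(\sqrt3\tan\eta)<\pi/6<\varphi_1$, so $z$ lies in the first cap. Consequently, $W$ together with any vector serving the first cap positively spans $\R^4$.

At most one cap contains $-u_1$, and we reserve one vector for it. Call the other caps with $i\ge2$ \emph{ordinary}. Consider an ordinary cap with centre $u$, radius $\varphi$ and parameter $t$. The angle $\theta:=\theta(u,u_1)$ satisfies
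\begin{equation}\label{eqn:range}
\varphi_1+\varphi\le\theta\le\pi-\varphi .
\end{equation}
In particular $\varphi\le\pi/3$, that is, $t\ge4/3$. Call the cap \emph{upper} if $\theta<\pi/2$, and \emph{lower} otherwise. Let $N_+$ and $N_-$ be the numbers of upper and lower caps not served by $W$. We will show that
\begin{equation}\label{eqn:goal}
E:=\mathbb E\bigl(\tfrac23N_++N_-\bigr)<2 .
\end{equation}
This implies the theorem. Indeed, for some $W$ either at most one ordinary cap is missed, or exactly two are missed and one of them is upper. By Lemma~\ref{lem:pair}, an upper cap can share a vector with the first cap. So in both cases two vectors serve the first cap and all missed ordinary caps. Proposition~\ref{prop:crit} then gives $I(K)\le6+2+1=9$.

The probability that $W$ misses an ordinary cap is $Q(\gamma(\theta))$, where
\[
\gamma(\theta):=\frac{\sin\varphi+\sin\eta\cos\theta}{\cos\eta\sin\theta}.
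\]
For $c>0$, the inequality $\gamma(\theta)\le c$ says that a sinusoid in $\theta$ is at least $\sin\varphi>0$, so it defines a subinterval of $(0,\pi)$. Hence on any interval $Q(\gamma(\theta))$ is largest at an endpoint. The values of $\gamma$ at $\alpha+\varphi$, $\pi/2$ and $\pi-\varphi$ are, respectively,
\[
\gamma_1(t)=\frac{\cos\alpha-(\sin\alpha-\sin\eta)\cot(\alpha+\varphi)}{\cos\eta},\quad
\gamma_2(t)=\frac1{\sqrt t\cos\eta},\quad
\gamma_3(t)=\frac{1-\sqrt{t-1}\sin\eta}{\cos\eta}.
\]
All three are convex decreasing functions of $t$. For $\gamma_1$, note that $\cot(\alpha+\varphi)=(r\cot\alpha-1)/(r+\cot\alpha)$ is concave and increasing in $r=\sqrt{t-1}$.

If $t\le2$, then the cap is lower and $2\varphi\le\theta\le\pi-\varphi$. In this case $\pi/4\le\varphi\le\pi/3$, and
\[
\bigl(\gamma(2\varphi)-\gamma(\pi-\varphi)\bigr)\cos\eta=\frac{2\cos\varphi-1}{2\cos\varphi}\Bigl(\frac{(2\cos\varphi+1)\sin\eta}{\sin\varphi}-1\Bigr)\le0,
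\]
because the last factor is decreasing and vanishes at $\varphi=\pi/4$. It follows that every ordinary cap contributes at most $f(t)$ to $E$, where
\[
f(t):=\begin{cases}Q(\gamma_3(t)),&\frac43\le t<2,\\[2pt]
\max\{\frac23Q(\gamma_1(t)),\,Q(\gamma_2(t)),\,Q(\gamma_3(t))\},&t\ge2.\end{cases}
\]
The function $f$ is continuous and non-increasing, and it is convex on each of $[\frac43,2]$ and $[2,\infty)$. The upper bounds on $f$ in the following table come from~\eqref{eqn:Q} and the formula $Q(c)=3c-2$. The table also defines coefficients $\lambda_X$.

\begin{center}
\begin{tabular}{|l|l|cccccc|}
\hline
\multicolumn{2}{|c|}{$X$}&$4/3$&$2$&$8/3$&$10/3$&$4$&$4+2\sqrt2$\\
\hline
$T=2.08$&$f(X)\le$&$0.608$&$0.2187$&$0.059$&$0.026$&$0.0115$&$0$\\
&$\lambda_X$&&$0.344$&$0.19$&$0.028$&$0.0176$&$0.0041$\\
\hline
$T=1.8$&$f(X)\le$&$0.608$&$0.2187$&$0.032$&$0.009$&$0.0016$&$0$\\
&$\lambda_X$&&$0.304$&$0.245$&$0.024$&$0.0105$&$0.0006$\\
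\hline
\end{tabular}
\end{center}

In both cases the inequality $f(t)\le\sum_X\lambda_X(X-t)_+$ holds at the six listed points. By convexity it holds for all $t\ge4/3$.

Now we sum over $i\ge2$. For the nodes $X\ge8/3$, Lemma~\ref{lem:packing} gives $\sum_{i\ge2}(X-t_i)_+\le D(X)-X+t_1$. For $X=2$, Rankin's bound shows that at most five caps have $t_i<2$. With Lemma~\ref{lem:packing}, this gives
\[
\sum_{i\ge2}(2-t_i)_+\le h(t_1):=\min\{t_1,\,4(2-t_1)_+\}.
\]
Inserting the constants~\eqref{eqn:nodes4}, we obtain
\[
E\le\begin{cases}1.257+0.24\,t_1+0.344\,h(t_1),&1.8\le t_1<2.08,\\
1.02+0.281\,t_1+0.304\,h(t_1),&1<t_1<1.8.\end{cases}
\]
The first expression is largest at $t_1=1.8$, and the second at $t_1=1.6$. Both maxima are less than $1.97$. This proves~\eqref{eqn:goal}.

\section{Proof of Theorem~\ref{thm:small} (dimensions $5\le n\le15$)}\label{sec:small}

Take $l\ge1$ independent random rotations of the cross-polytope. The expected number of caps that they miss is $\sum_iq_n(t_i)^l$. If this sum is at most $M$, and $m:=\lfloor M\rfloor$, then Proposition~\ref{prop:crit} and Lemma~\ref{lem:pair} give
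\begin{equation}\label{eqn:total}
I(K)\le2nl+\min\{m,\ n+\lfloor m/2\rfloor\}.
\end{equation}
We find $M$ by majorizing $q_n^l$ with the weights of Lemma~\ref{lem:packing} and~\eqref{eqn:area}.

For each $n$, Table~\ref{tbl} gives $l$, selects nodes $y_0<\dots<y_r$ (those with an entry), and lists numbers $b_j\ge q_n(y_j)$. They are obtained as follows.
\begin{itemize}
\item For $n\le10$ and nodes up to $X_2$ we use~\eqref{eqn:bonf}, or $q_n(2)=1-np_n(2)$ at the node $X_1=2$. The one exception is the node $X_2$ for $n=5$.
\item The remaining non-zero entries for $n\le10$ come from~\eqref{eqn:rec}. On the range of integration $q_{n-1}$ is convex, so we bound it by linear interpolation between the entries of the previous row and $q_{n-1}(n-1)=0$. For $n=5$ we start from $q_4(2)\le0.274$, $q_4(8/3)\le0.043$ and $q_4(3)\le0.0111$.
\item For $n\ge11$ the entries are upper bounds on $(1-p_n(y_j))^n$ obtained from~\eqref{eqn:jensen}. They bound $q_n(y_j)$ by~\eqref{eqn:prod}.
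\end{itemize}

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|ccccccc|c|c|c|}
\hline
$n$&$l$&$X_1$&$Y$&$Z$&$X_2$&$X_3$&$X_4$&$X_5$&$M<$&$I(\cK^n_c)\le$&in~\cite{AKP}\\
\hline\hline
5&1&.420&.162&.044&.007&0&&&5&\textbf{14}&17\\
6&1&.547&.313&.150&.039&.0006&0&&9&\textbf{20}&27\\
7&1&&&.290&.108&.0092&.00003&&20&\textbf{30}&44\\
8&1&&&&.209&.036&.0022&$10^{-6}$&42&\textbf{44}&66\\
9&2&&&.558&.323&.090&.0113&.0006&32&\textbf{60}&103\\
10&2&&&.662&.436&.174&.036&.0036&64&\textbf{81}&157\\
\hline
11&4&&&.773&.621&.362&.195&.103&72&\textbf{134}&236\\
12&5&&&.825&.685&.429&.244&.133&80&\textbf{171}&353\\
13&6&&&.867&.742&.496&.298&.170&98&\textbf{217}&520\\
14&7&&&.899&.791&.562&.357&.212&128&\textbf{273}&769\\
15&8&&&.925&.833&.624&.419&.261&180&\textbf{344}&1127\\
\hline
\end{tabular}
\medskip
\caption{Upper bounds $b_j$ on $q_n$ at the nodes, and the resulting bounds on $I(\cK^n_c)$.}\label{tbl}
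\end{table}

We claim that $q_n^l$ is convex on $[y_0,\infty)$. On $[n/3,\infty)$ this follows from Lemma~\ref{lem:q}, and $y_0\ge n/3$ when $n\le8$. For $n\ge9$ put $\rho:=-q_n'$. Then $(q_n^l)''$ has the sign of $(l-1)\rho/q_n-\rho'/\rho$. By Lemma~\ref{lem:q}, $\rho/q_n\ge ng_n$ and $\rho'/\rho\le g_n'/g_n$. So it suffices to have
\[
(l-1)ng_n(t)\ge\frac{n-3t}{2t(t-1)}\qquad(y_0\le t\le n/3).
\]
On this interval the left side increases and the right side decreases. At $t=y_0=Z$ the inequality holds in every row, the closest case being $n=15$, where the two sides are $1.411\ldots$ and $1.385\ldots$. The claim follows.

Define the slopes
\[
s_0:=l\,n\,g_n(\min\{y_0,n/3\}),\qquad s_j:=\frac{b_{j-1}^l-b_j^l}{y_j-y_{j-1}}\quad(1\le j\le r),\qquad s_{r+1}:=0 .
\]
In every row $s_0\ge s_1\ge\dots\ge s_{r+1}$. Let $z:=n$ if $n\le10$, and $z:=y_r=X_5$ if $n\ge11$. Then
\begin{equation}\label{eqn:major}
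q_n(t)^l\le\sum_{j=0}^r(s_j-s_{j+1})(y_j-t)_++b_r^l\,(z/t)^\nu\qquad(t>1).
\end{equation}
To see this we may assume $t<n$. For $t\le y_r$, the last term is at least $b_r^l$. So~\eqref{eqn:major} follows from convexity on $[y_0,y_r]$, and from $|(q_n^l)'|\le s_0$ on $(1,y_0]$. For $t>y_r$ and $n\le10$, it follows from the monotonicity of $q_n$.

For $t>y_r$ and $n\ge11$, by~\eqref{eqn:prod} it is enough that $t^\nu(1-p_n(t))^{nl}$ decreases on $[X_5,n]$. This holds if $nl\,tg_n(t)\ge\nu$ there. Now $nl\ge8\nu$, and the unimodal function $tg_n(t)$ exceeds $1/8$ at both endpoints. This proves~\eqref{eqn:major}.

Summing~\eqref{eqn:major} over all caps and applying Lemma~\ref{lem:packing} and~\eqref{eqn:area}, we may take
\[
M=\sum_{j=0}^r(s_j-s_{j+1})D(y_j)+\frac{2\nu}{c_n}\,z^\nu b_r^l .
\]
For example, when $n=5$ the nodes are $2$, $2.5$, $3$, $3.618\ldots$, $5.791\ldots$, and
\[
M\le0.363+1.400+1.762+1.074+0.298<5 .
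\]
The same formula gives the other entries in the column ``$M<$'', and~\eqref{eqn:total} gives the stated bounds. This completes the proof of Theorem~\ref{thm:small}.

\section{Proof of Theorem~\ref{thm:sym} (symmetric cap bodies)}\label{sec:sym}

Let $K=-K$. In this section we keep one cap from each antipodal pair, still in order of decreasing radius. By~\eqref{eqn:disjoint},
\[
|\ip{u_i}{u_j}|\le\cos(\varphi_i+\varphi_j)\qquad(i\ne j).
\]
Hence $\varphi_i+\varphi_j\le\pi/2$, and $t_i\ge2$ for $i\ge2$. Lemma~\ref{lem:packing} becomes $\sum(X-t_i)_+\le D(X)/2$. It suffices to find an orthonormal basis $e_1,\dots,e_n$ such that every retained cap is served by one of the vectors $\pm e_j$.

As in~\cite{BIS}, we put $e_1:=u_1$, and we choose the rest of the basis at random. For $i\ge2$, the projection of $u_i$ onto $u_1^\perp$ has length at least $\sin2\varphi_i$. So the $i$-th cap is missed with probability at most
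\[
f(t_i):=q_{n-1}(t_i\sin^22\varphi_i)=q_{n-1}(4-4/t_i).
\]
For $n=4,5$ the function $f$ is convex on $[2,\infty)$, being a convex non-increasing function of a concave one.

Let $n=4$. Then $f(2)=3/\sqrt2-2<0.122$ and $f(t)=0$ for $t\ge4$, so $f(t)\le0.061(4-t)_+$. The expected number of missed caps is at most $0.061\cdot9<1$. Hence $I(K)\le8$.

Let $n=5$. Caps with $t_i>5$ are served by every basis, so we ignore them. Put
\[
\Lambda(t):=0.055\,(X_2-t)_++0.009\,(X_3-t)_+,
\]
where $X_2=3.618\ldots$ and $X_3=5.791\ldots$. As $D(X_2)<18.95$ and $D(X_3)<92.5$, we have $\sum\Lambda(t_i)<0.94$. It is therefore enough to miss each cap with probability at most $\Lambda(t_i)$.

Suppose that $t_2\ge2.6$. By~\eqref{eqn:q4}, $f(2.6)<0.083$, $f(X_2)<0.018$ and $f(5)<0.006$. So $f\le\Lambda$ at these three points, and by convexity on all of $[2.6,5]$.

Suppose that $t_2<2.6$. Now we also fix $e_2$, in the span of $u_1$ and $u_2$, and choose only $e_3,e_4,e_5$ at random. The second cap is served, because $|\ip{u_2}{e_2}|\ge\sin(\varphi_1+\varphi_2)>\sin\varphi_2$. The Gram matrix of $u_1,u_2$ has least eigenvalue at least $2\sin^2\varphi_2$. So for $i\ge3$, the projection of $u_i$ onto their span has squared length at most
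\[
\frac{\cos^2(\varphi_2+\varphi_i)}{\sin^2\varphi_2}=\frac1{t_i}\Bigl(\sqrt{(t_2-1)(t_i-1)}-1\Bigr)^2 .
\]
Since $2\le t_2\le\min\{t_i,2.6\}$, the $i$-th cap is missed with probability at most $q_3(\psi(t_i))$, where
\[
\psi(t):=\begin{cases}t-(t-2)^2,&2\le t\le2.6,\\ t-\bigl(\sqrt{1.6(t-1)}-1\bigr)^2,&2.6\le t\le5.\end{cases}
\]
On each of the two intervals $\psi$ is concave and at least $2$, so $q_3\circ\psi$ is convex. By~\eqref{eqn:Q}, its values at $2$, $2.6$, $X_2$, $5$ are less than $0.122$, $0.051$, $0.016$, $0.007$, respectively. These are below the values of $\Lambda$ at the same points. Thus $q_3\circ\psi\le\Lambda$ on $[2,5]$, and in both cases $I(K)\le10$.

\section{Proof of Theorem~\ref{thm:explicit} (all dimensions)}\label{sec:large}

Following~\cite{ABPR}, we treat large and small caps separately. Put
\[
p:=\mathbb P(\xi_1>1/\sqrt3)=\tfrac12p_n(3)\ge(2/3)^\nu/\sqrt{2\pi n}.
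\]

The centres of the caps with $t_i\le3$ have pairwise inner products at most $1/3$. For any unit vector $v$, those centres with $\ip{u_i}v>1/\sqrt3$ project to vectors in $v^\perp$ with pairwise negative inner products, so there are at most $n$ of them. Averaging over $v$, we see that at most $n/p$ caps have $t_i\le3$. We serve them individually.

By~\eqref{eqn:area}, fewer than $e\,n^{n/2}$ caps have $3<t_i\le n$. By~\eqref{eqn:prod}, each is missed by $l$ random cross-polytopes with probability at most $e^{-2nlp}$. For $l:=\lceil(1+\frac n2\ln n)/(2np)\rceil$, some choice of rotations therefore serves all of them, as well as all caps with $t_i>n$. Hence
\[
I(K)\le2nl+\frac np\le2n+\frac1p\Bigl(n+1+\frac n2\ln n\Bigr),
\]
as required.

\section{Discussion and remarks}

We expect that $I(\cK^4_c)=8$, but we have not proved it. The proof above narrows down where a counterexample could lie. If $t_1\ge2.5$, then $q_4(t_i)\le0.05(4-t_i)_+$ by~\eqref{eqn:q4} and convexity, so a suitable cross-polytope serves every cap. If $t_1<2.08$ and no cap contains $-u_1$, the reserved vector in Section~\ref{sec:four} is not needed. So a body with $I(K)=9$ is not symmetric, and either $2.08\le t_1<2.5$ or some cap contains the antipode of the centre of the largest cap.

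The value $2n$ cannot persist in all dimensions, by the exponential lower bounds of~\cite{Na,ABPR}. In fact it already fails for $n=14$. The twice shortened Nordstrom--Robinson code~\cite{NR} has length $14$, size $64$ and minimum distance $6$. It gives $64$ points of $\Sp^{13}$ with pairwise inner products at most $1/7$, and hence $64$ disjoint caps with $\sin^2\varphi=3/7$. The sum of any three centres has length at most $\sqrt{27/7}=3\sin\varphi$, so no vector serves three of the caps. Thus $I(\cK^{14}_c)\ge32$. It would be interesting to find the least $n$ with $I(\cK^n_c)>2n$.

Finally, our results do not change the asymptotic picture. The base $1.19851$ in~\cite{ABPR} comes from the Kabatiansky--Levenshtein bound on spherical codes. It decreases slightly if the recent bounds of~\cite{OAI,Sa} are inserted into~\cite[Th.~4]{ABPR}. Whether the true base is $2/\sqrt3$ remains open.

\end{document}
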